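\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,theorem}
\theoremstyle{break} \theorembodyfont{\itshape}
\newtheorem{thm}{Theorem}[section] \newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition} \newtheorem{prop}[thm]{Proposition}
\theorembodyfont{\upshape} \newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}} \newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}} \newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}} \newcommand{\av}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}} \newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}} \newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}} \newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}} \newcommand{\0}{\mathbf{0}}
\newcommand{\bo}{\bm{\omega}} \newcommand{\bs}{\bm{\sigma}}
\newcommand{\e}[1]{\mathrm{e}^{#1}} \newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mybox}{\hspace*{\fill}\rule{2mm}{2mm}}
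\DeclareMathOperator{\dv}{div} \DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\slim}{s-lim}

\title{Local Coulomb Gauges and Inverse Quantum\\
Scattering with Medium-Range Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given of Jung's theorem on Schr\"odinger and
Pauli scattering in $\R^2$ and $\R^3$, for a magnetic field $\B$ that
decays faster than $|\x|^{-3/2}$ and need not be continuous. In every
medium-range gauge the wave operators exist, they obey an explicit gauge
transformation law, and the high-energy limit of the scattering operator
determines $\B$. The original proof constructs a special global gauge in
several stages. Here the given vector potential is changed on each time
interval $[T,2T]$ by a single convolution of radius $\sqrt T$. The
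corresponding gauge functions are small along the free motion, so one
summable estimate gives the wave operators and controls their high-energy
limit.
\end{abstract}

\section{Introduction}
A quantum particle of mass $m$ and unit charge is moving in $\R^\nu$,
$\nu=2$ or $\nu=3$, under the influence of an electrostatic potential $A_0$
and a magnetic field $\B=\curl\A$. With $\p=-\ii\nabla$, its Hamiltonian is
the Pauli operator
\begin{equation} \label{ham}
 H=\frac1{2m}\Big[(\p-\A)^2-\bs\cdot\B\Big]+A_0
\end{equation}
on $L^2(\R^\nu,\C^2)$, or the Schr\"odinger operator on $L^2(\R^\nu,\C)$,
which lacks the term $\bs\cdot\B$. Both are defined as quadratic forms in
Sec.~\ref{subham}. Comparison with $H_0=\p^2/2m$ leads to the wave
operators and the scattering operator,
\[ \Omega_\pm:=\slim_{t\to\pm\infty}\e{\ii Ht}\,\e{-\ii H_0t}\ ,\qquad
 S:=\Omega_+^*\,\Omega_-\ . \]

Loss and Thaller \cite{lt} discovered that these limits can exist although
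$\A$ is not of short range: for sufficiently regular fields, decay faster
than $|\x|^{-1/2}$ is enough if $\x\cdot\A(\x)=0$. Jung \cite{j} treated the
direct and the inverse problem for a class of potentials that are merely
continuous. The main obstacle is then the term $\dv\A$ in the expansion of
$(\p-\A)^2$, which is a distribution without pointwise bounds. This note
gives a simpler way around that obstacle, and a complete proof of Jung's
theorem based on it.

For a vector field $\av$, write $\av^\parallel:=(\x\cdot\av)\,\x/|\x|^2$
and $\av^\perp:=\av-\av^\parallel$. Multiplication by the characteristic
function of a set is denoted by $F(\dots)$. The hypotheses are those of
\cite{j}:

\begin{dfn}[Decay Conditions] \label{Dd}
$1$. A real potential $A_0$ has \emph{short range} if it is $H_0$-bounded
with relative bound less than $1$, and if
$k(r):=\|A_0(H_0+\ii)^{-1}F(|\x|\ge r)\|$ is integrable over $(0,\infty)$.

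$2$. A field $\B$ \emph{(}scalar for $\nu=2$, divergence-free for
$\nu=3$\emph{)} has \emph{medium decay} if $\B\in L^p$ for some $p>\nu$,
and $\B(\x)=\cO(|\x|^{-\mu})$ at infinity for some $\mu>3/2$.

$3$. A continuous $\A:\R^\nu\to\R^\nu$ has \emph{medium range} if
$\A(\x)=\cO(|\x|^{-\beta})$ at infinity for some $\beta>1/2$, and if
$g(r):=\sup_{|\x|\ge r}|\A^\parallel(\x)|$ is integrable over $(0,\infty)$.
\end{dfn}

\begin{thm}[Gauge Transformation and High-Energy Limit (Jung)] \label{T}
Let $A_0$ have short range, let $\B$ have medium decay, and let $\A$ have
medium range, with $\curl\A=\B$ in the sense of distributions. The following
statements hold for both the Schr\"odinger and the Pauli operator.

$1$. The limits $\Omega_\pm$ exist. Any other medium-range potential for
$\B$ has the form $\A'=\A+\grad\lambda$ with $\lambda\in C^1$, and
$\Lambda(\x):=\lim_{r\to\infty}\lambda(r\x)$ exists and is continuous for
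$\x\ne\0$. The operators belonging to $\A'$ are
\begin{equation} \label{gts}
 \Omega_\pm'=\e{\ii\lambda(\x)}\,\Omega_\pm\,\e{-\ii\Lambda(\pm\p)}\ ,\qquad
 S'=\e{\ii\Lambda(\p)}\,S\,\e{-\ii\Lambda(-\p)}\ .
\end{equation}

$2$. For $\bo\in S^{\nu-1}$ and $\uv=u\bo$,
\begin{equation} \label{hes}
 \slim_{u\to\infty}\e{-\ii\uv\cdot\x}\,S\,\e{\ii\uv\cdot\x}
 =\e{\ii\theta(\bo,\x)}\ ,\qquad
 \theta(\bo,\x):=\int_{-\infty}^\infty\bo\cdot\A(\x+\bo\tau)\,d\tau\ .
\end{equation}
The absolute phase of this limit depends on the gauge. Its relative phase,
i.e., the limit up to a constant factor for each $\bo$, is gauge-invariant
and determines $\B$ by an explicit procedure.
\end{thm}

This is Theorem~1.4 of \cite{j}. (The statement there ends with a pointer
to separate results on error bounds and on $A_0$, which need stronger
hypotheses and are not our subject.) Formula (\ref{gts}) goes back to
Ruijsenaars \cite{ru} for $\nu=2$; see also Yafaev \cite[Prop.~3.4]{y}. The
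time-dependent approach to item~2 was introduced by Enss and Weder
\cite{ew}. Arians \cite{a} applied it to short-range $\A$, and Nicoleau
\cite{n} treated smooth medium-range $\A$ by a stationary method. Later,
Ballesteros and Weder \cite{bw} included obstacles in $\R^2$, assuming that
$\B$ and $\curl\B$ decay faster than $|\x|^{-2}$. They work first in a
special gauge, as Jung does.

\begin{rmk}[Comparison of the Proofs]
1. The special gauge of \cite{j} is the sum of a short-range part and a
smooth transversal part, and its divergence decays integrably. To construct
it, Jung estimates the global Coulomb potential by convolutions of Riesz
kernels, distinguishes cases according to $\mu$ and the flux, splits the
Biot--Savart kernel, applies H\"ormander's decomposition lemma
\cite[Lemma~3.3]{h}, and passes to the transversal gauge for the smooth
part. Existence and high-energy limit are then transported to the given
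gauge by (\ref{gts}).

Here that construction is replaced by the identity (\ref{key}), which is
estimated by H\"older's inequality. No case distinction and no transport
are needed, and Prop.~\ref{Pc} serves both items of the theorem. No result
of \cite{j} is assumed.

2. The new step is to use a different gauge on each dyadic time interval.
Its ingredients are classical. Smoothing on a scale that grows like a power
of the distance is the idea of H\"ormander's lemma. Coulomb gauges on balls
are common in semiclassical analysis, e.g., \cite{efs}, and a cutoff of the
Biot--Savart kernel at a fixed radius occurs in \cite{j}. The cancellation
(\ref{canc}) is a variant of the angular momentum argument of \cite{lt}.
Secs.~\ref{subham}, \ref{subgt}, and~\ref{subhe} follow \cite{j} with minor
shortcuts, and Sec.~\ref{Sx} reduces the inversion to Radon's formula.
\end{rmk}

The local gauges are constructed in Sec.~\ref{Sg}, and the line integrals
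$\theta$ are inverted in Sec.~\ref{Sx}. Item~1 of Thm.~\ref{T} is proved in
Sec.~\ref{Sd} and item~2 in Sec.~\ref{Si}. Sec.~\ref{Sc} comments on the
scope of the method.

\section{Fields and Gauges} \label{Sg}
In $\R^2$ we use $\curl\av=\partial_1a_2-\partial_2a_1$ for vectors,
$\curl w=(\partial_2w,-\partial_1w)$ for scalars, and
$\bs\cdot\B=\sigma_3\B$. Then $\grad\dv=\Delta+\curl\curl$ and
$\dv\curl=0$ hold in both dimensions. Fix $0<\delta\le1/2$ and $R\ge8$ with
\begin{equation} \label{dec}
 |\A(\x)|\le C|\x|^{-1/2-\delta}\ ,\qquad
 |\B(\x)|\le C|\x|^{-3/2-\delta}\qquad\mbox{for }|\x|\ge R\ .
\end{equation}
Note that $\A$ is bounded, that $\B\in L^2$, and that $g$ and $k$ are
nonincreasing.

\subsection{Gauge Functions at Infinity} \label{subga}
Let $\A'$ be as in Thm.~\ref{T}, put $\D:=\A'-\A$, and define
$\lambda(\x):=\int_0^1\x\cdot\D(\tau\x)\,d\tau$. The mollifications of $\D$
are smooth and curl-free, so the classical Poincar\'e lemma applies to
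them. They converge to $\D$ locally uniformly, hence $\lambda\in C^1$ and
$\grad\lambda=\D$. For $|\bo|=1$ we have
$\lambda(r\bo)=\int_0^r\bo\cdot\D(\tau\bo)\,d\tau$, and the integrand has
an integrable bound independent of $\bo$. Thus $\Lambda$ exists and is
continuous off the origin. It is homogeneous of degree $0$.

\subsection{The Local Coulomb Gauge}
The exact Coulomb gauge removes $\dv\A$, but it may destroy the decay of
$\A^\parallel$. Imposing it only at distances below $\sqrt T$ controls both
quantities in the region $|\x|\ge T/4$.

\begin{lem}[Local Coulomb Gauge] \label{L}
For every $T\ge T_0:=8R$ there is a real $\lambda_T\in C^1(\R^\nu)$, such
that $\av_T:=\A+\grad\lambda_T$ has a continuous divergence, and such that
the following bounds hold with $C$ independent of $T$.

$1$. On all of $\R^\nu$, $\;|\lambda_T|+|\av_T|+|\dv\av_T|\le C\sqrt T$.

$2$. For $|\x|\ge T/4$,
\begin{align*}
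 |\lambda_T|&\le CT^{-\delta}\ , & |\av_T|&\le CT^{-1/2-\delta}\ ,\\
 |\dv\av_T|&\le CT^{-1-\delta}\ , &
 |\av_T^\parallel|&\le C\big(g(T/8)+T^{-1-\delta}\big)\ .
\end{align*}
\end{lem}

\textbf{Proof}: Let $E$ be the fundamental solution of $\Delta$, multiplied
by a real cutoff function that is smooth, supported in the unit ball, and
equal to $1$ near $\0$. Then $\Delta E=\delta_\0-\rho$ with
$\rho\in C_0^\infty$. Set
\[ r:=\sqrt T\ ,\qquad E_r(\z):=r^{2-\nu}E(\z/r)\ ,\qquad
 \rho_r(\z):=r^{-\nu}\rho(\z/r)\ . \]
These kernels are supported in $|\z|\le r$, and
$\Delta E_r=\delta_\0-\rho_r$. Define
\[ \lambda_T:=-\dv(E_r*\A)\ . \]
From $\grad\dv=\Delta+\curl\curl$ we obtain, as distributions,
\begin{equation} \label{key}
 \av_T=\rho_r*\A-\curl(E_r*\B)\ ,\qquad\mbox{hence}\qquad
 \dv\av_T=\dv(\rho_r*\A)\ .
\end{equation}
In each convolution, the derivative is put on the kernel. We have
$\nabla E=\cO(|\z|^{1-\nu})$ and $p>\nu$, so $\nabla E\in L^1\cap L^q$,
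where $1/p+1/q=1$. Scaling gives
\[ \|\rho_r\|_1\le C\ ,\quad \|\nabla\rho_r\|_1\le C/r\ ,\quad
 \|\nabla E_r\|_1\le Cr\ ,\quad \|\nabla E_r\|_q\le Cr^{1-\nu/p}\ . \]

1. Since $\A\in L^\infty$ and $\B\in L^p$, H\"older's inequality shows that
$\lambda_T$, $\av_T$, and $\dv\av_T$ are continuous and bounded by $Cr$.
The distributional gradient $\av_T-\A$ of $\lambda_T$ is continuous, so
$\lambda_T\in C^1$.

2. Let $|\x|\ge T/4$. Since $r\le T/8$, the convolutions involve only
points $\y=\x-\z$ with $R\le T/8\le|\y|\le2|\x|$. By (\ref{dec}) and the
$L^1$-norms above,
\begin{align*}
 |\lambda_T|&\le Cr\,T^{-1/2-\delta}\ , &
 |\rho_r*\A|&\le CT^{-1/2-\delta}\ ,\\
 |\dv\av_T|&\le Cr^{-1}T^{-1/2-\delta}\ , &
 |\curl(E_r*\B)|&\le Cr\,T^{-3/2-\delta}\ .
\end{align*}
With $r=\sqrt T$, this gives the first three claims. For the last one, it
remains to estimate $(\rho_r*\A)^\parallel$. Integrate the bound
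\[ \frac{|\x\cdot\A(\y)|}{|\x|}\le
 \frac{|\y\cdot\A(\y)|+|\z|\,|\A(\y)|}{|\x|}
 \le2g(T/8)+CT^{-1-\delta} \]
against $|\rho_r(\z)|$. \mybox

\section{Inversion of the X-Ray Transform} \label{Sx}
For $\y=\x+\bo\tau$ we have $\tau\,\bo\cdot\A(\y)=(\y-\x)\cdot\A(\y)$.
Therefore
\begin{equation} \label{line}
 |\bo\cdot\A(\x+\bo\tau)|\le2g(|\tau|/2)+C|\x|\,|\tau|^{-3/2-\delta}
 \qquad\mbox{if }|\tau|\ge2\max(|\x|,R)\ .
\end{equation}
Thus the integral $\theta(\bo,\x)$ in (\ref{hes}) converges absolutely and
locally uniformly, and it is continuous in $\x$.

\begin{prop}[Recovery of the Field] \label{Px}
If $\theta(\bo,\cdot)$ is known up to an additive constant for each $\bo$,
then $\B$ can be computed.
\end{prop}

\textbf{Proof}: It suffices to compute $\kappa*\B$ for every
$\kappa\in C_0^\infty(\R^\nu)$. The smooth field $\tilde\A:=\kappa*\A$
vanishes at infinity. Its line integrals are
$\tilde\theta=\kappa*\theta(\bo,\cdot)$, so $\nabla\tilde\theta$ is known.
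Take any plane parallel to a coordinate plane and identify it with $\R^2$.
On this plane consider $b:=\partial_1\tilde A_2-\partial_2\tilde A_1$, the
normal component of $\kappa*\B$. It is smooth and $\cO(|\x|^{-3/2})$.

For $\bo\in S^1$ put $\n:=(-\omega_2,\omega_1)$. Apply Stokes' Theorem to a
rectangle with sides parallel to $\bo$ and $\n$, and let its length tend to
infinity. The short sides do not contribute in the limit, so
\[ \tilde\theta(\bo,\x)-\tilde\theta(\bo,\x+\eta\n)
 =\int_0^\eta\!\int_{-\infty}^\infty b(\x+\eta'\n+\bo\tau)\,d\tau\,d\eta'\ . \]
Differentiating at $\eta=0$ and integrating over $\bo$ gives the known
function
\[ I(\x):=-\int_{S^1}\n\cdot\nabla\tilde\theta(\bo,\x)\,d\omega
 =2\int_{\R^2}\frac{b(\x+\y)}{|\y|}\,dy\ . \]
In $\R^2$, convolution with $|\y|^{-1}$ is the Fourier multiplier
$2\pi/|\p|$. Hence
\[ \int_{\R^2}b\,\phi\,dx=\frac1{4\pi}\int_{\R^2}I\;(|\p|\phi)\,dx
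 \qquad\mbox{for }\hat\phi\in C_0^\infty(\R^2\setminus\{\0\})\ . \]
Fubini's Theorem applies here because $|b|*|\y|^{-1}$ is bounded and
$|\p|\phi$ is a Schwartz function. These $\phi$ are dense in $L^2(\R^2)$,
and $b\in L^2(\R^2)$, so $b$ is determined. Varying the plane gives all
components of $\kappa*\B$ at all points. \mybox

\section{The Direct Scattering Problem} \label{Sd}
\subsection{The Hamiltonians} \label{subham}
Put $V:=A_0-\frac1{2m}\bs\cdot\B$, or $V:=A_0$ in the Schr\"odinger case.
Since $\B\in L^2$ and $\nu\le3$, the spin term is infinitesimally
$H_0$-bounded. So $V$ has a relative bound less than $1$, as an operator
and consequently as a form \cite[Thm.~X.18]{rs}. For a bounded real vector
field $\av$, the KLMN Theorem \cite[Thm.~X.17]{rs} associates a
self-adjoint operator $H(\av)$ with the form
\[ \frac1{2m}\|(\p-\av)\psi\|^2+(\psi,V\psi) \]
on the Sobolev space $W^1$. By definition $H=H(\A)$. If $\lambda\in C^1$ is
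real with bounded gradient, then $\e{\ii\lambda}$ preserves $W^1$, and
comparing the forms gives
\begin{equation} \label{cov}
 H(\av+\grad\lambda)=\e{\ii\lambda}\,H(\av)\,\e{-\ii\lambda}\ .
\end{equation}
If $\dv\av$ is a bounded function, then $H(\av)$ has the domain $W^2$, and
\begin{equation} \label{expand}
 H(\av)=H_0+\frac1{2m}\big(-2\av\cdot\p+\ii\dv\av+\av^2\big)+V\ .
\end{equation}
Indeed, the right hand side is self-adjoint on $W^2$ by the Kato--Rellich
Theorem, and an integration by parts shows that $H(\av)$ extends it.

\subsection{A Uniform Estimate and the Wave Operators}
For $\uv=u\bo$ with $u>0$, translate the momentum by $\uv$ and use the
distance $s=ut/m$ as the time variable. The generators become
\[ L_u(\av):=\frac mu\Big(\e{-\ii\uv\cdot\x}H(\av)\,\e{\ii\uv\cdot\x}
 -\frac{u^2}{2m}\Big)\ ,\qquad L_u^0:=\bo\cdot\p+\frac{\p^2}{2u}\ , \]
and we have to study
\begin{equation} \label{W}
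 U_u(s):=\e{\ii sL_u(\A)}\,\e{-\ii sL_u^0}
 =\e{-\ii\uv\cdot\x}\,\e{\ii Ht}\,\e{-\ii H_0t}\,\e{\ii\uv\cdot\x}\ .
\end{equation}
If $\dv\av$ is bounded, (\ref{expand}) shows that on $W^2$
\begin{align}
 L_u(\av)&=\bo\cdot(\p-\av)+\frac mu\,H(\av) \label{La}\\
 &=L_u^0-\av\cdot\vv+\frac1{2u}\big(\ii\dv\av+\av^2\big)+\frac mu\,V\ ,
 \qquad\vv:=\bo+\frac\p u\ . \label{Lb}
\end{align}

\begin{prop}[Dyadic Cook Estimate] \label{Pc}
Let $u_0>0$, and let $\hat\psi\in C_0^\infty$ be supported in
$|\p|\le u_0/2$. Then $U_u(s)\psi$ converges as $s\to\pm\infty$, uniformly
in $u\ge u_0$ and $\bo\in S^{\nu-1}$.
\end{prop}

\textbf{Proof}: The function
\[ h(T):=T^{-1-\delta}+g(T/8)+k(T/4) \]
is nonincreasing and integrable at infinity. Let $T\ge T_0$ and
$T\le|s|\le2T$, and take $\lambda=\lambda_T$ and $\av=\av_T$ from
Lemma~\ref{L}. Write $\phi_s:=\e{-\ii sL_u^0}\phi$. All constants will be
independent of $T$, $s$, $u\ge u_0$, and $\bo$.

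a) \emph{Free propagation.} Let $\phi$ be one of $\psi$, $x_j\psi$,
$p_j\psi$, $(H_0+\ii)\psi$. Then
\[ \phi_s(\x)=(2\pi)^{-\nu/2}\int\e{\ii s\Phi(\p)}\,\hat\phi(\p)\,dp\ ,\qquad
 \Phi(\p)=\frac{\x\cdot\p}s-\bo\cdot\p-\frac{\p^2}{2u}\ . \]
For $|\x|\le T/4$ we have $1/4\le|\nabla\Phi|\le7/4$ on the support of
$\hat\phi$, and the second derivatives of $\Phi$ are constants bounded by
$1/u_0$. Five integrations by parts give $|\phi_s(\x)|\le CT^{-5}$ there.
For a multiplication operator $w$, it follows that
\begin{equation} \label{free}
 \|w\,\phi_s\|\le C\sup_{|\x|\ge T/4}|w(\x)|
 +CT^{-5}\,\|w\|_{L^2(|\x|<T/4)}\ .
\end{equation}
The last term is $\cO(T^{-2})$ if $|w|\le CT$ everywhere, and also if
$w=\bs\cdot\B$.

b) \emph{The perturbation.} We claim that
\begin{equation} \label{pert}
 \|\lambda\psi_s\|\le CT\,h(T)\ ,\qquad
 \big\|\big(L_u(\av)-L_u^0\big)\psi_s\big\|\le C\,h(T)\ .
\end{equation}
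The first bound follows from (\ref{free}) and Lemma~\ref{L}. So do the
bounds for the terms $\dv\av$ and $\av^2$ in (\ref{Lb}), while
$\bs\cdot\B$ is covered by (\ref{free}) and (\ref{dec}). With
$\phi=(H_0+\ii)\psi$, we have
\[ \|A_0\psi_s\|=\|A_0(H_0+\ii)^{-1}\phi_s\|
 \le k(T/4)\,\|\phi\|+k(0)\,\|F(|\x|<T/4)\phi_s\|\le C\,h(T)\ . \]
Only $\av\cdot\vv$ is left. Differentiation in momentum space shows
$\x\psi_s=s\,(\vv\psi)_s+(\x\psi)_s$. Since $\av^\perp\cdot\x=0$, this
implies
\begin{equation} \label{canc}
 \av\cdot\vv\,\psi_s=\av^\parallel\cdot(\vv\psi)_s
 -\frac1s\,\av^\perp\cdot(\x\psi)_s\ .
\end{equation}
Here $v_j\psi=\omega_j\psi+u^{-1}p_j\psi$ has bounded coefficients. By
(\ref{free}) and Lemma~\ref{L}, both terms in (\ref{canc}) have norm at
most $C\,h(T)$. This proves (\ref{pert}).

c) \emph{Summation.} By (\ref{cov}),
$\e{\ii sL_u(\A)}\e{-\ii\lambda}=\e{-\ii\lambda}\e{\ii sL_u(\av)}$. Thus
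\[ U_u(s)\psi=\e{-\ii\lambda}\,\e{\ii sL_u(\av)}\psi_s
 +\e{\ii sL_u(\A)}\big(1-\e{-\ii\lambda}\big)\psi_s\ . \]
Keep $T$, and hence $\lambda$ and $\av$, fixed. Since $\psi_s\in W^2$, the
first summand is continuously differentiable in $s$, and (\ref{pert})
bounds its derivative by $C\,h(T)$. The second summand has norm at most
$\|\lambda\psi_s\|\le CT\,h(T)$. Therefore
\[ \|U_u(s)\psi-U_u(\pm T)\psi\|\le CT\,h(T)
 \qquad\mbox{for }T\le\pm s\le2T\ . \]
The auxiliary gauge no longer appears in this inequality. Add up its
instances for $T$, $2T$, $4T,\dots$ and use the monotonicity of $h$. For
all $\pm s\ge T$,
\[ \|U_u(s)\psi-U_u(\pm T)\psi\|\le C\sum_{j=0}^\infty2^jT\,h(2^jT)
 \le2C\int_{T/2}^\infty h(\tau)\,d\tau\ , \]
and this tends to $0$ as $T\to\infty$. \mybox

\medskip
To obtain the wave operators, fix any $\uv\ne\0$ and apply Prop.~\ref{Pc}
with $u_0=u$. By (\ref{W}), $\e{\ii Ht}\e{-\ii H_0t}\phi$ converges as
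$t\to\pm\infty$ whenever $\hat\phi\in C_0^\infty$ is supported in the ball
$|\p-\uv|<|\uv|/2$. These balls cover $\R^\nu\setminus\{\0\}$, so by a
partition of unity such $\phi$ span a dense subspace. Hence $\Omega_\pm$
exist, and they are isometric.

\subsection{Change of Gauge} \label{subgt}
Take $\A'=\A+\grad\lambda$ as in Sec.~\ref{subga}, and $H':=H(\A')$. By
(\ref{cov}),
\[ \e{\ii H't}\e{-\ii H_0t}=\e{\ii\lambda(\x)}
 \big(\e{\ii Ht}\e{-\ii H_0t}\big)
 \big(\e{\ii H_0t}\e{-\ii\lambda(\x)}\e{-\ii H_0t}\big)\ . \]
Put $M_t:=\e{\ii m\x^2/2t}$. Then
$\e{\ii H_0t}\x\,\e{-\ii H_0t}=\x+t\p/m=M_t^*\,(t\p/m)\,M_t$, so the last
bracket equals $M_t^*\,\e{-\ii\lambda(t\p/m)}M_t$. As $t\to\pm\infty$,
dominated convergence gives the strong limits $M_t\to1$, $M_t^*\to1$, and
$\e{-\ii\lambda(t\p/m)}\to\e{-\ii\Lambda(\pm\p)}$. This is the first
formula in (\ref{gts}), and the second follows from it. Item~1 of
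Thm.~\ref{T} is established.

\section{High-Energy Limit and Reconstruction} \label{Si}
\subsection{The Limit of $S$} \label{subhe}
We use the following standard fact \cite[Thms.~VIII.21 and VIII.25]{rs}. If
self-adjoint operators $K_n$ and $K$ have a common core on which
$K_n\phi\to K\phi$, then $\e{\ii sK_n}\to\e{\ii sK}$ strongly for each $s$.

Take $\lambda=\lambda_{T_0}$ and $\av=\av_{T_0}$. By (\ref{La}), the
operators $L_u(\av)$ converge to $\bo\cdot(\p-\av)$ on the common core
$W^2$ as $u\to\infty$, and likewise $L_u^0\to\bo\cdot\p$. The limiting
group is
\[ \big(\e{\ii s\bo\cdot(\p-\av)}\phi\big)(\x)
 =\exp\Big\{-\ii\int_0^s\bo\cdot\av(\x+\bo\tau)\,d\tau\Big\}\,
 \phi(\x+\bo s)\ , \]
because the right hand side defines a strongly continuous unitary group
with the correct derivative at $s=0$ on $W^2$. So for fixed $s$, we have
the strong limit
\[ U_u(s)=\e{-\ii\lambda}\,\e{\ii sL_u(\av)}\,\e{\ii\lambda}\,
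 \e{-\ii sL_u^0}\;\longrightarrow\;\e{-\ii\theta_s}\ ,\qquad
 \theta_s(\x):=\int_0^s\bo\cdot\A(\x+\bo\tau)\,d\tau\ . \]
Here the factors $\e{\pm\ii\lambda}$ have turned $\av$ back into $\A$. By
(\ref{line}), $\e{-\ii\theta_s}\to\e{-\ii\theta_{\pm\infty}}$ strongly as
$s\to\pm\infty$.

Every $\psi$ with $\hat\psi\in C_0^\infty$ satisfies the assumption of
Prop.~\ref{Pc} for large $u_0$. The uniformity stated there allows the
limits $s\to\pm\infty$ and $u\to\infty$ to be interchanged. By density,
\[ \slim_{u\to\infty}\e{-\ii\uv\cdot\x}\,\Omega_\pm\,\e{\ii\uv\cdot\x}
 =\e{-\ii\theta_{\pm\infty}}\ . \]
Consequently $\e{-\ii\uv\cdot\x}S\,\e{\ii\uv\cdot\x}$ converges weakly to
$\e{\ii(\theta_{+\infty}-\theta_{-\infty})}=\e{\ii\theta(\bo,\x)}$.
Contractions that converge weakly to a unitary operator converge strongly,
which proves (\ref{hes}).

\subsection{Recovery of $\B$ from the Relative Phase}
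We have $\Lambda(\pm(\p+\uv))\to\Lambda(\pm\bo)$ pointwise as $u\to\infty$.
By (\ref{gts}), a change of gauge therefore multiplies the limit
(\ref{hes}) by the constant $\e{\ii\Lambda(\bo)-\ii\Lambda(-\bo)}$. For
given $\bo$ this can be any number of modulus $1$, as shown by
$\lambda(\x)=c\,\bo\cdot\x\,(1+\x^2)^{-1/2}$, whose gradient has medium
range. So the relative phase is gauge-invariant and the absolute phase is
not.

Suppose that $\e{\ii\theta(\bo,\cdot)}$ is given up to a constant factor.
Since $\theta(\bo,\cdot)$ is continuous and $\R^\nu$ is connected,
$\theta(\bo,\cdot)$ is then known up to an additive constant. Now
Prop.~\ref{Px} yields $\B$, and the proof of Thm.~\ref{T} is complete.
\mybox

\section{Concluding Remarks} \label{Sc}
\subsection{The Choice of the Radius}
The radius $r$ in Lemma~\ref{L} balances two errors. With the exponents
$\beta$ and $\mu$ of Def.~\ref{Dd}, the divergence is of order
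$r^{-1}T^{-\beta}$ and the magnetic correction is of order $rT^{-\mu}$.
Both must be integrable in $T$, and the gauge function, of order
$rT^{-\beta}$, must be summable over dyadic $T$. For $r=T^\gamma$ this
means
\[ 1-\beta<\gamma<\min(\beta,\,\mu-1)\ . \]
The value $\gamma=1/2$ satisfies these inequalities for all $\beta>1/2$ and
$\mu>3/2$, which is why no cases had to be distinguished.

\subsection{Related Questions}
Asymptotic completeness is not part of Thm.~\ref{T}, and it was not used;
see \cite{lt, e} for results under stronger regularity assumptions. The
global gauges of \cite[Thm.~1.2]{j} keep their own interest. In particular,
they show that every field of medium decay has a vector potential of medium
range, whereas Thm.~\ref{T} takes such a potential as given.

\begin{thebibliography}{99}
\bibitem{a} S.~Arians, Geometric approach to inverse scattering for the
Schr\"odinger equation with magnetic and electric potentials,
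J.~Math.~Phys.~\textbf{38} (1997), 2761--2773.
\bibitem{bw} M.~Ballesteros, R.~Weder, High-velocity estimates for
Schr\"odinger operators in two dimensions: long-range magnetic potentials
and time-dependent inverse scattering, arXiv:1408.2164.
\bibitem{e} V.~Enss, Quantum scattering with long-range magnetic fields,
Oper.~Theory Adv.~Appl.~\textbf{57} (1992), 61--70.
\bibitem{ew} V.~Enss, R.~Weder, The geometrical approach to
multidimensional inverse scattering, J.~Math.~Phys.~\textbf{36} (1995),
3902--3921.
\bibitem{efs} L.~Erd\H{o}s, S.~Fournais, J.~P.~Solovej, Second order
semiclassics with self-generated magnetic fields, arXiv:1105.0512.
\bibitem{h} L.~H\"ormander, The existence of wave operators in scattering
theory, Math.~Z.~\textbf{146} (1976), 69--91.
\bibitem{j} W.~Jung, Gauge transformations and inverse quantum scattering
with medium-range magnetic fields, Math.~Phys.~Electron.~J.~\textbf{11}
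(2005), arXiv:math-ph/0412096.
\bibitem{lt} M.~Loss, B.~Thaller, Scattering of particles by long-range
magnetic fields, Ann.~Physics \textbf{176} (1987), 159--180.
\bibitem{n} F.~Nicoleau, A stationary approach to inverse scattering for
Schr\"odinger operators with first order perturbation, Comm.~Partial
Differential Equations \textbf{22} (1997), 527--553.
\bibitem{rs} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical
Physics}, Vols.~I and~II, Academic Press, 1980 and 1975.
\bibitem{ru} S.~N.~M.~Ruijsenaars, The Aharonov--Bohm effect and scattering
theory, Ann.~Physics \textbf{146} (1983), 1--34.
\bibitem{y} D.~R.~Yafaev, Scattering by magnetic fields, St.~Petersburg
Math.~J.~\textbf{17} (2006), 875--895, arXiv:math/0501544.
\end{thebibliography}
\end{document}
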